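\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{mdalg}{Algorithm}
\newenvironment{Algorithm}{\begin{mdframed}\begin{mdalg}}{\end{mdalg}\end{mdframed}}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]}{\end{mdframed}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Qlist}{\mathrm{Q}_{\mathrm{list}}}
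\newcommand{\Qpair}{\mathrm{Q}_{\mathrm{pair}}}
\newcommand{\Qall}{\mathrm{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$(\Delta+1)$ Vertex Coloring in $\Theta(n^{5/4})$ Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many quantum queries are needed to $(\Delta+1)$-color an $n$-vertex graph of maximum degree $\Delta$, given access to both its adjacency matrix and its adjacency lists. We prove an $\Omega(n^{5/4})$ lower bound, the first superlinear one for this problem, and give an algorithm that matches it up to a constant factor. More generally, coloring with $q$ colors takes $\Theta\big(\frac{n\Delta}{q}\min\{\sqrt{\Delta},\sqrt{n/\Delta}\}\big)$ queries whenever $\Delta+1\le q\le\min\{n/C,2^{\Delta}\}$, where $C$ is an absolute constant.
\end{abstract}

\section{Introduction}

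Every graph of maximum degree $\Delta$ can be colored with $\Delta+1$ colors so that adjacent vertices receive different colors. The textbook greedy algorithm finds such a coloring by reading all the edges. Assadi, Chen and Khanna~\cite{ACK19} discovered that, in a dense graph, most edges need not be read: $\widetilde O(n^{3/2})$ queries to the adjacency matrix and adjacency lists suffice. They also showed that classical algorithms need $\Omega(n^{3/2})$ queries. Simpler algorithms have since been found~\cite{AY25,FHC25}.

This paper is about the same task when the queries can be made in superposition. Tight quantum bounds have long been known for several other basic graph problems, such as connectivity and minimum spanning tree~\cite{DHHM06}. For coloring, Morris and Song~\cite{MS21} went below the classical bound with an $\widetilde O(n^{4/3}/\eps)$-query algorithm that uses $(1+\eps)\Delta$ colors. Ferber, Hardiman and Chen~\cite{FHC25} obtained $\widetilde O(n^{4/3})$ queries for $\Delta+1$ colors, and $\widetilde O(n^{5/4}/\eps)$ for $(1+\eps)\Delta$ colors. Very recently, a $(\Delta+1)$-coloring algorithm with
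\[
O\big(\min\{n\sqrt\Delta\,\log n,\ n^{3/2}\Delta^{-1/2}\log^2 n\}\big)=\widetilde O(n^{5/4})
\]
queries was reported in~\cite[Section 10.33.37]{Sen26}.

Lower bounds have not kept up. The best one we are aware of is $\Omega(n)$, for algorithms that only query the adjacency matrix, and it comes from searching for a single hidden edge~\cite{MS21}. Morris and Song asked for a stronger bound, especially one that accounts for queries to the adjacency lists. Ferber, Hardiman and Chen asked whether the linear bound can be attained.

\subsection{Our Contributions}

We close this gap, and no logarithmic factors remain.

\medskip
\begin{result}
\begin{theorem}\label{thm:main}
The bounded-error quantum query complexity of $(\Delta+1)$-coloring $n$-vertex graphs with pair, neighbor and degree queries is $\Theta(n^{5/4})$ in the worst case over $\Delta$. The lower bound holds even if $O(\Delta)$ colors are allowed.
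\end{theorem}
\end{result}

This follows from a result that tracks the degree, the number of colors and the type of query. Consider the problem of $q$-coloring $n$-vertex graphs of maximum degree at most $\Delta$. Let $\Qpair$ be its complexity with pair queries, $\Qlist$ its complexity with neighbor and degree queries, and $\Qall$ its complexity with all three.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for $\Delta\ge1$ and $\Delta+1\le q\le\min\{n/C,2^\Delta\}$,
\[
\Qpair=\Theta\Big(\frac{n^{3/2}\Delta^{1/2}}{q}\Big),\qquad
\Qlist=\Theta\Big(\frac{n\Delta^{3/2}}{q}\Big),\qquad
\Qall=\Theta\big(\min\{\Qpair,\Qlist\}\big).
\]
The upper bounds hold for all $\Delta+1\le q\le n$.
\end{theorem}

The condition $q\le 2^\Delta$ is automatic when $q=\Delta+1$, and also when $\Delta\ge\log_2 n$. To obtain Theorem~\ref{thm:main}, note that $\min\{n\sqrt\Delta,n^{3/2}/\sqrt\Delta\}\le n^{5/4}$ for every $\Delta$, and take $\Delta=\lfloor\sqrt n\rfloor$ for the lower bound. Our upper bounds count queries only, and we make no claim about running time.

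\subsection{Technical Overview}

\paragraph{The Upper Bounds.}
We color greedily in a random order, and each vertex tries random colors until one is free. This is the algorithm used in~\cite{FM24,FHC25}, and the benefit of the random order goes back to Csikv\'ari (see~\cite{Zhao17}). We need an observation of Flin and Mittal~\cite{FM24}: if a vertex with $k$ free colors incurs an overhead of $(\Delta/k)^{c}$ for some constant $c<1$, then the average overhead is constant.

Running Grover search on each trial only gives $c=1$, and the errors of the searches must also be controlled. We instead write one solution of the dual adversary program for the whole run, with a different weight for each vertex. Together with a second moment bound on the color classes, this gives $c=3/4$ up to a factor $\sqrt{\log(\Delta/k)}$. With neighbor queries and a large palette, it is cheaper still to prepare a superposition of proper colorings and measure it.

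\paragraph{The Lower Bound.}
We use the recording method of Zhandry~\cite{Zha19}, in the version for biased bits due to Hamoudi and Magniez~\cite{HM23}. A random graph of edge density $p=\Theta(\Delta/n)$ is kept in superposition, and a pair of vertices is \emph{recorded} if its register has left its initial state. An algorithm that outputs a proper coloring knows that $\Omega(n^2/q)$ pairs are non-edges. Each of them is then recorded with probability $p$, which gives $\Omega(n\Delta/q)$ recorded pairs. A pair query adds only $O(\sqrt p)$ to the expected number of recorded pairs, and this handles the adjacency matrix.

The difficulty lies in the adjacency lists, since a single neighbor query returns an edge. We deal with this in two steps. First, every edge gets a hidden random label which determines, approximately, its position in the lists. An edge is recorded only to the extent that its label is in uniform superposition. A neighbor query reveals an edge together with its position, so it records almost nothing. Forgetting the position is expensive, as in the index erasure problem~\cite{AMRR11}.

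Second, we measure progress by the \emph{matching number} of the recorded graph. Counting recorded pairs would fail, because reading one whole list reveals all non-neighbors of a vertex and so records $\Theta(\Delta)$ pairs. These pairs form a star, however, and add at most one to the matching number. (Hamoudi and Magniez similarly count disjoint collisions.) We show that a neighbor query changes the expected matching number by $O(1/\sqrt\Delta)$, while a successful algorithm must raise it by $\Omega(n\Delta/q)$. For other recent uses of recording in graph problems, see~\cite{CMY26,GZ26}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$. All graphs are simple and undirected. The degree of a vertex $v$ is $d_v$, and $\nu(Z)$ is the size of a largest matching in the graph $Z$. An operator on some registers is extended by the identity on all others.

\paragraph{Model.}
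The algorithm knows $n$, $\Delta$ and $q$. The input is a graph on $[n]$ of maximum degree at most $\Delta$, with each adjacency list in an arbitrary fixed order, as in~\cite{ACK19,FHC25}. A \emph{pair query} $\{u,v\}$ tells whether $u$ and $v$ are adjacent. A \emph{neighbor query} $(v,j)\in[n]\times[\Delta]$ returns the $j$-th neighbor of $v$, or $\bot$ if $j>d_v$. A \emph{degree query} returns $d_v$. Knowing $\Delta$ does not matter for Theorem~\ref{thm:main}, since $n$ degree queries determine it.

We identify an input with the string $x$ of answers to all allowed queries, and encode $\bot$ as zero. A quantum query applies the unitary $\ket{i,a}\mapsto\ket{i,a\oplus x_i}$. We include a null query whose answer is always zero, so queries can be controlled. Operations that do not depend on $x$ are free. On every input, the algorithm must output a proper $q$-coloring with probability at least $2/3$.

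\subsection{State Generation}

Let $\mathcal X$ be a finite set of inputs and $A$ a real $\mathcal X\times\mathcal X$ matrix with zero diagonal. Define $\gamma(A)$ as the least $\Gamma$ for which there are vectors $u_{x,i}$ and $w_{x,i}$ such that, for all $x,y\in\mathcal X$,
\[
A(x,y)=\sum_{i:\,x_i\ne y_i}\ip{u_{x,i}}{w_{y,i}},\qquad
\sum_i\norm{u_{x,i}}^2\le\Gamma,\qquad \sum_i\norm{w_{y,i}}^2\le\Gamma .
\]
This is the filtered $\gamma_2$ norm of Lee, Mittal, Reichardt, \v Spalek and Szegedy. It is invariant under transposition, so $\gamma(A+A^{\mathsf T})\le2\gamma(A)$. We use the following special case of their state conversion theorem.

\begin{proposition}[{\cite[Theorem 4.1]{LMRSS11}}]\label{prop:state}
Let $(\psi_x)_{x\in\mathcal X}$ be real unit vectors, and let $D(x,y)=1-\ip{\psi_x}{\psi_y}$. There is a quantum algorithm that makes $O(1+\gamma(D))$ queries and, on every $x\in\mathcal X$, outputs a state within trace distance $1/10$ of $\psi_x$.
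\end{proposition}

\section{Two Upper Bounds}

This section proves the upper bounds of Theorem~\ref{thm:general}. Throughout, $\Delta+1\le q\le n$.

\subsection{Greedy in a Random Order}

We first analyze a classical process, and then show that its output can be computed with few quantum queries.

\begin{Algorithm}\label{alg:greedy}
Greedy coloring in a random order.
\begin{enumerate}
\item Each vertex $v$ independently draws a uniform $\theta_v\in(0,1)$ and an infinite sequence of independent uniform colors from $[q]$.
\item In decreasing order of $\theta_v$, each vertex $v$ goes through its sequence. It \emph{rejects} every color held by an earlier neighbor, and \emph{accepts} the first color that is not.
\end{enumerate}
\end{Algorithm}

Let $r_v$ be the number of rejections made by $v$. Let $s_v$ be the number of earlier vertices that hold the color accepted by $v$.

\begin{lemma}\label{lem:greedy}
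For every vertex $v$ and every $\theta\in(0,1)$,
\[
\E[r_v\mid\theta_v=\theta]\le\frac{\Delta}{q\theta}
\qquad\text{and}\qquad
\E[s_v\mid\theta_v=\theta]\le\frac nq\sqrt{\frac{1+2\ln(1/\theta)}{\theta}}\ .
\]
\end{lemma}
\begin{proof}
Let $k_v$ be $q$ minus the number of earlier neighbors of $v$, so at least $k_v$ colors are free for $v$. Given $\theta_v=\theta$, the variable $k_v$ is distributed as $q-d_v+\Bin(d_v,\theta)$, which stochastically dominates $1+\Bin(q-1,\theta)$. Hence
\begin{equation}\label{eq:slack}
\E[1/k_v\mid\theta_v=\theta]\le\frac{1-(1-\theta)^q}{q\theta}\le\frac1{q\theta}.
\end{equation}
Given the order and the earlier colors, the mean of $r_v$ is the ratio of blocked colors to free colors. This is at most $\Delta/k_v$, and the first claim follows.

Let $S_v$ be the sum of the squared sizes of the color classes just before $v$ is colored. The accepted color is uniform among the free ones. So, given the order and the earlier colors, the mean of $s_v$ is at most $n/k_v$, and by Cauchy--Schwarz it is also at most $\sqrt{S_v/k_v}$.

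We have $S_v=\sum_{u:\,\theta_u>\theta_v}(2s_u+1)$. The bound \eqref{eq:slack} for a vertex $u$ remains true if we also condition on a value $\theta_v<\theta_u$, since placing $v$ after $u$ can only increase $k_u$. Using $q\le n$, we get
\[
\E[S_v\mid\theta_v=\theta]\le n+2n\int_\theta^1\frac{n}{q\theta'}\,d\theta'\le\frac{n^2}{q}\big(1+2\ln(1/\theta)\big).
\]
The second claim follows from this, \eqref{eq:slack}, and the inequality $\E\sqrt{S_v/k_v}\le\sqrt{\E[S_v]\,\E[1/k_v]}$, applied conditionally on $\theta_v=\theta$.
\end{proof}

Fix the random choices, and assume that every color occurs in every sequence, which happens with probability one. The output is then a function $\chi_x$ of the input $x$. Let $b_v$ be the number of classical queries that confirm the color accepted by $v$. That is, $b_v=s_v$ if we use pair queries, and $b_v=\Delta$ if we use neighbor queries.

The next lemma is a variant of the quantum speedups for decision trees in~\cite{LL16,BT20,CMP22}. In this variant, the price of a rejection does not depend on the number of classical queries needed to discover it.

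\begin{lemma}\label{lem:weights}
Fix the random choices and positive weights $a_v$. Let $\mathcal X$ be the set of inputs with $\sum_v(a_vb_v+r_v/a_v)\le\Gamma$. There is a quantum algorithm that makes $O(1+\Gamma)$ queries and, on every $x\in\mathcal X$, outputs $\chi_x$ with probability at least $9/10$.
\end{lemma}
\begin{proof}
A \emph{trial} $h$ consists of a vertex $v=v(h)$, a coloring of the earlier vertices, and a position in the sequence of $v$. Let $c$ be the color at this position. With pair queries, let $J(h)$ be the set of pairs joining $v$ to an earlier vertex of color $c$. With neighbor queries, let $J(h)=\{v\}\times[\Delta]$. If the run on $y$ rejects $h$, then some query in $J(h)$ exhibits an earlier neighbor of color $c$. Choose one and call it the \emph{witness} of $h$ in $y$. Any input whose run accepts $h$ answers this query differently from $y$.

Let $A(x,y)$ be the number of trials that are accepted in the run on $x$ and rejected in the run on $y$. The two runs perform the same trials until they first disagree. If they do disagree, the current vertex receives different colors in the two runs, so they share no later trial. Therefore $A(x,y)+A(y,x)$ is $1$ if $\chi_x\ne\chi_y$, and $0$ otherwise. Define
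\[
u_{x,i}=\sum_{\substack{h\text{ accepted on }x\\ i\in J(h)}}a_{v(h)}^{1/2}\ket h,
\qquad
w_{y,i}=\sum_{\substack{h\text{ rejected on }y\\ \text{with witness }i}}a_{v(h)}^{-1/2}\ket h .
\]
Then $\sum_{i:\,x_i\neq y_i}\ip{u_{x,i}}{w_{y,i}}=A(x,y)$. The two sums of squared norms are $\sum_va_vb_v$ and $\sum_vr_v/a_v$, so $\gamma(A)\le\Gamma$. Now apply Proposition~\ref{prop:state} to the states $\ket{\chi_x}$.
\end{proof}

\begin{lemma}\label{lem:ub1}
$\Qpair=O(n^{3/2}\Delta^{1/2}/q)$ and $\Qlist=O(n\Delta/\sqrt q)$.
\end{lemma}
\begin{proof}
Let $L=n/q$ for pair queries and $L=\Delta$ for neighbor queries. In both cases, Lemma~\ref{lem:greedy} gives $\E[b_v\mid\theta_v=\theta]\le L\sqrt{(1+2\ln(1/\theta))/\theta}$. Choose $a_v=\sqrt{\Delta/(qL)}\cdot\theta_v^{-1/4}$. For every input,
\[
\E\Big[a_vb_v+\frac{r_v}{a_v}\Big]\le\sqrt{\frac{L\Delta}{q}}\int_0^1\theta^{-3/4}\Big(\sqrt{1+2\ln(1/\theta)}+1\Big)\,d\theta=O\bigg(\sqrt{\frac{L\Delta}{q}}\bigg).
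\]
By Markov's inequality, there is $\Gamma=O(n\sqrt{L\Delta/q})$ such that each input lies in the set $\mathcal X$ of Lemma~\ref{lem:weights} with probability at least $9/10$. We make the random choices and run the algorithm of that lemma. It succeeds with probability at least $0.81$.
\end{proof}

\subsection{Colors to Spare}

Lemma~\ref{lem:ub1} gives the desired bound on $\Qpair$ for all $q$, and on $\Qlist$ for $q\le2\Delta$. In the remaining case we do not fix the random choices in advance. Each vertex instead takes a uniform superposition of its free colors. (A related task, complement sampling, is studied in~\cite{BBW25}.)

\begin{lemma}\label{lem:ub2}
If $q\ge2\Delta$, then $\Qlist=O(n\Delta^{3/2}/q)$.
\end{lemma}
\begin{proof}
Color the vertices in the order $1,\dots,n$, giving each a uniformly random free color. For a coloring $h$ of a prefix of the vertices, let $\alpha_x(h)$ be the square root of the probability that the process on input $x$ passes through $h$. Let $\psi_x^v=\sum_{h\in[q]^v}\alpha_x(h)\ket h$. The state $\psi_x^n$ is supported on proper colorings, so it suffices to generate it with Proposition~\ref{prop:state}.

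For $h\in[q]^{v-1}$, let $U_x$ be the set of colors that $h$ gives to neighbors of $v$ in $x$, and let $f_x=q-|U_x|\ge q/2$. Let $g=q-|U_x\cup U_y|$. All of these depend on $h$. By telescoping,
\[
1-\ip{\psi_x^n}{\psi_y^n}
=\sum_{v=1}^n\big(\ip{\psi_x^{v-1}}{\psi_y^{v-1}}-\ip{\psi_x^v}{\psi_y^v}\big)
=\sum_{v=1}^n\sum_{h\in[q]^{v-1}}\alpha_x(h)\alpha_y(h)\Big(1-\frac{g}{\sqrt{f_xf_y}}\Big).
\]
Since $|U_x\setminus U_y|=f_y-g$ and $|U_y\setminus U_x|=f_x-g$, we have
\[
1-\frac g{\sqrt{f_xf_y}}=\frac{|U_x\setminus U_y|}{\sqrt{f_y}\,(\sqrt{f_x}+\sqrt{f_y})}+\frac{|U_y\setminus U_x|}{\sqrt{f_x}\,(\sqrt{f_x}+\sqrt{f_y})}\ .
\]
Thus $1-\ip{\psi^n_x}{\psi^n_y}=A(x,y)+A(y,x)$, where $A$ collects the contributions of the first fraction.

It remains to bound $\gamma(A)$. For $f\in[q]$, let $\kappa_f$ be the function $s\mapsto\exp(-s\sqrt f)$ in $L^2(0,\infty)$, so that $\ip{\kappa_f}{\kappa_{f'}}=1/(\sqrt f+\sqrt{f'})$. Let $\beta=(\Delta/q)^{1/4}$. For a query $i=(v,j)$, the vectors $u_{x,i}$ and $w_{y,i}$ have one block for each $h\in[q]^{v-1}$. If $h$ gives color $c$ to the $j$-th neighbor of $v$ in $x$, and to no previous entry of that list, then the block of $u_{x,i}$ is
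\[
\beta\,\alpha_x(h)\;\kappa_{f_x}\otimes(\ket0+\ket c).
\]
Otherwise it is zero. The block of $w_{y,i}$ is always
\[
\frac{\alpha_y(h)}{\beta\sqrt{f_y}}\;\kappa_{f_y}\otimes\Big(\ket0-\sum_{c'\in U_y}\ket{c'}\Big).
\]
The last tensor factors have inner product $1$ if $c\notin U_y$, and $0$ otherwise. In particular it is $0$ when $x_i=y_i$. Each $c\in U_x$ is represented by exactly one $j$, so $\sum_{i:\,x_i\ne y_i}\ip{u_{x,i}}{w_{y,i}}=A(x,y)$.

Finally, $\sum_{h\in[q]^{v-1}}\alpha_x(h)^2=1$ and $\norm{\kappa_{f_x}}^2=O(q^{-1/2})$. Hence
\[
\sum_i\norm{u_{x,i}}^2=O\Big(\frac{n\Delta\beta^2}{q^{1/2}}\Big)
\qquad\text{and}\qquad
\sum_i\norm{w_{y,i}}^2=O\Big(\frac{n\Delta^2}{\beta^2q^{3/2}}\Big),
\]
and both are $O(n\Delta^{3/2}/q)$.
\end{proof}

\section{Lower Bound}

We now prove the lower bounds of Theorem~\ref{thm:general}.

\subsection{Lists With Holes}

We begin by passing to a model that has no degree queries. In the \emph{slot model}, the input is a graph $G$ on $m$ vertices, and each vertex has a table of $\Delta$ slots. Each neighbor of the vertex occupies exactly one slot, no two share a slot, and the other slots are empty. A \emph{slot query} $(v,j)$ returns the occupant of slot $j$ of $v$, or $\bot$ if it is empty. Pair queries are as before.

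\begin{proposition}\label{prop:slot}
Let $\Delta\ge1$ and $\Delta+1\le q\le\min\{2^{-60}m,2^\Delta\}$. Every bounded-error quantum algorithm for $q$-coloring in the slot model makes $\Omega(m\Delta/(q\lambda))$ queries. Here $\lambda=\sqrt{\Delta/m}$ if it uses only pair queries, $\lambda=1/\sqrt\Delta$ if it uses only slot queries, and $\lambda$ is the larger of the two in general.
\end{proposition}

Before proving the proposition, we show that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bounds are Lemmas~\ref{lem:ub1} and~\ref{lem:ub2}. For the lower bounds, let $m=\lfloor n/4\rfloor$ and take $C$ large enough for Proposition~\ref{prop:slot} to apply. The bound on $\Qpair$ follows by padding $G$ with isolated vertices.

For $\Qlist$ and $\Qall$, we turn an input of the slot model into a $\Delta$-regular graph $H$. Identify the vertices of $G$ with $\mathbb Z_m$. The graph $H$ has four vertices $v_1,v_2,v_3,v_4$ for each $v\in\mathbb Z_m$. Slot $j$ of $v$ determines the $j$-th neighbor of four vertices of $H$:
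\begin{center}
\begin{tabular}{l|cccc}
$j$-th neighbor of & $v_1$ & $v_2$ & $(v+j)_3$ & $(v-j)_4$\\ \hline
if the slot holds $u$ & $u_1$ & $u_2$ & $(v-j)_4$ & $(v+j)_3$\\
if the slot is empty & $(v+j)_3$ & $(v-j)_4$ & $v_1$ & $v_2$
\end{tabular}
\end{center}
This fills every position of every list exactly once, and the resulting adjacency relation is symmetric. Since $2\Delta\le m$, each of the ordered pairs $(v,v+j)$, $(v,v-j)$ and $(v+j,v-j)$ determines $(v,j)$. So $H$ is simple and $\Delta$-regular.

A neighbor query to $H$ is answered by one slot query, and a degree query needs none. A pair query inside the first or the second copy of $\mathbb Z_m$ is a pair query to $G$. Every other pair is either never an edge, or is decided by one known slot. Hence a quantum query to $H$ can be simulated with two queries in the slot model, the second one to uncompute. Add at most three isolated vertices to reach $n$. A proper coloring of $H$ restricts to a proper coloring of $G$ on the first copy, and Proposition~\ref{prop:slot} gives both bounds.
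\end{proof}

\subsection{The Hard Distribution}

For the rest of the section we work under the hypotheses of Proposition~\ref{prop:slot}. Set
\[
d=\lceil\Delta/32\rceil,\qquad B=\Delta-d+1,\qquad p=2^{-48}\,d/m .
\]
Note that $B\ge31\Delta/32$ and $(d-1)/B\le1/31$.

\begin{Algorithm}\label{alg:dist}
Sampling a hard input.
\begin{enumerate}
\item For each pair $e$ independently, let $\ell_e=0$ with probability $1-p$, and otherwise let $\ell_e$ be uniform in $[B]$. The edges of $G$ are the pairs with $\ell_e\ne0$, and $\ell_e$ is the \emph{label} of the edge. Condition on $G$ having maximum degree at most $d$.
\item Each vertex $v$ has $\Delta$ \emph{cells} and an initially empty stack. At step $s=1,\dots,\Delta$, it pushes the neighbors $u$ with $\ell_{uv}=s$, in increasing order of $u$. Then, if the stack is not empty, it pops the top element into cell $s$.
\item Each vertex $v$ independently draws a uniform permutation $\sigma_v$ of $[\Delta]$. Slot $j$ of $v$ receives the content of cell $\sigma_v(j)$.
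\end{enumerate}
\end{Algorithm}

The second step is a form of linear probing. It places every neighbor, because nothing is pushed after step $B$ and there are $d$ steps from $B$ to $\Delta$. We write $x=x(\ell,\sigma)$ for the resulting input, which consists of $G$ and the tables of slots.

Given $\ell$, the tables are independent uniformly random placements of the neighbors. Their distribution depends only on $G$. Consequently, \emph{conditioned on $x$, the labels of the edges are independent and uniform in $[B]$.}

The next lemma says that the content of a slot is usually decided by a short window of labels, even after conditioning on $x$. Fix a slot $(v,j)$ and let $s=\sigma_v(j)$. For $t\in[\Delta]$, let $I_t=\{s-t+1,\dots,s\}\cap[B]$, and let $X_t$ be the number of edges at $v$ with label in $I_t$. Let $A_t$ be the event that cell $s$ holds a neighbor $u$ with $\ell_{uv}=s-t+1$. The events $A_t$ are disjoint, and the slot is empty if none of them holds.

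\begin{lemma}\label{lem:window}
For every slot $(v,j)$ and every $t\in[\Delta]$, the following hold.
\begin{enumerate}
\item[(a)] Fix $\sigma$. The edges at $v$ with label in $I_t$, together with their labels, determine whether $A_t$ holds, and if so, the occupant of the slot.
\item[(b)] For every input $x$ in the support, $\E[1+X_t\mid x]\le3t$ and $\E[(1+X_t)\mathbf 1_{A_t}\mid x]\le8\cdot2^{-t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a neighbor $u$ \emph{recent} if $\ell_{uv}\in I_t$. Up to step $s$, recent neighbors lie above all others in the stack. The others therefore have no effect on how the recent ones move, which proves~(a).

For (b) we use two observations. First, if $A_t$ holds, then its occupant is on the stack at each of the steps $s-t+1,\dots,s$. Each of these steps pops a recent neighbor, so $X_t\ge t$. Second, if $X_t\ge t$, then cell $s$ holds a recent neighbor, because at most $t-1$ of them are popped before step $s$.

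If the slot is empty in $x$, then $A_t$ fails and $X_t\le t-1$, so (b) holds. Otherwise $x$ determines the occupant $u$. Let $Y$ count the other edges at $v$ whose label differs from $\ell_{uv}$ by less than $t$. Given $x$ and $\ell_{uv}$, it is binomial with at most $d-1$ trials and success probability at most $2t/B$. Hence
\[
\E[Y\mid x]\le 2t/31\qquad\text{and}\qquad\E[8^Y\mid x]\le\exp(14t/31)\le2^t .
\]
If $u$ is recent then $X_t\le1+Y$, and otherwise $X_t\le t-1$. So $1+X_t\le1+t+Y$, which gives the first bound. On $A_t$ the vertex $u$ is recent and $Y\ge t-1$. Therefore
\[
(1+X_t)\mathbf 1_{A_t}\le(2+Y)\,4^{Y-t+1}\le 8\cdot4^{-t}\cdot8^Y ,
\]
which gives the second bound.
\end{proof}

\subsection{Measuring Progress}

Fix an algorithm that makes $T$ queries, and defer its measurements to the end. We add one register $\mathbb C^{B+1}$ for each pair $e$, holding $\ell_e$, and one register holding $\sigma$. At all times the joint state has the form
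\begin{equation}\label{eq:joint}
\Psi=\sum_{\ell,\sigma}\sqrt{\Pr[\ell,\sigma]}\;\ket\ell\ket\sigma\otimes\psi_{x(\ell,\sigma)},
\end{equation}
where $\psi_x$ is the state of the algorithm on input $x$. In the register of a pair, define the unit vectors
\[
\ket+=\frac1{\sqrt B}\sum_{i=1}^B\ket i
\qquad\text{and}\qquad
\ket z=\sqrt{1-p}\,\ket+-\sqrt p\,\ket0 .
\]
Let $R_e$ be the projector $\ket z\bra z$ on the register of $e$. These projectors commute. Measuring all of them yields the \emph{recorded graph} $Z$, whose edges are the pairs with outcome $1$. The \emph{progress} of $\Psi$ is the expected matching number of $Z$. It equals $\ip\Psi{\Phi\Psi}$, where
\[
\Phi=\sum_Z\nu(Z)\,\Pi_Z\qquad\text{and}\qquad\Pi_Z=\prod_{e\in Z}R_e\prod_{e\notin Z}(1-R_e).
\]
As in the adversary method~\cite{Amb02,HLS07}, $\Phi$ does not act on the registers of the algorithm, so only queries change the progress. We first bound it at the two ends of the computation.

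\begin{lemma}\label{lem:start}
The initial progress is at most $2^{-14}pm^2/q$.
\end{lemma}
\begin{proof}
Initially $\psi_x$ does not depend on $x$. As $\nu(Z)\le|Z|$, the progress is at most $\sum_e\norm{R_e\Psi}^2$. Fix the values of all pairs other than $e$. If the degree bound allows $e$ to be an edge, then its register is in the state $\sqrt{1-p}\ket0+\sqrt p\ket+$, which is orthogonal to $\ket z$. Otherwise an endpoint of $e$ has degree $d$, and the register is in the state $\ket0$, whose squared overlap with $\ket z$ is $p$. So the progress is at most $pm^2\max_v\Pr[d_v=d]$.

Given all the other pairs, each pair is an edge with probability at most $p$. Hence any $d$ fixed pairs are all edges with probability at most $p^d$. Since $q\le2^\Delta\le2^{32d}$,
\[
\Pr[d_v=d]\le\binom md p^d\le\Big(\frac{4mp}{d}\Big)^d=2^{-46d}\le\frac{2^{-14}}q\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:end}
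If the algorithm succeeds with probability at least $2/3$, then the final progress is at least $2^{-13}pm^2/q$.
\end{lemma}
\begin{proof}
Let $\mu=pm^2/(256q)$. Since $q\le2^{-60}m$, we have $\mu\ge16$. Fix any $\chi\in[q]^m$, and keep each monochromatic pair independently with probability $p$. We claim that, with probability at least $3/4$, the kept pairs contain a matching of size at least $\mu/2$.

Let $b=\lfloor m/(4q)\rfloor\ge m/(8q)$. Cut the color classes into groups of exactly $2b$ vertices. At most $2bq\le m/2$ vertices are left over, so there are at least $m/(4b)$ groups. Split each group into a left and a right half. One at a time, $\lceil b/2\rceil$ of the left vertices each inspect their pairs to $\lceil b/2\rceil$ unmatched right vertices, and get matched if one of these pairs was kept. Enough unmatched right vertices always remain. In total this makes at least $m/8$ independent attempts. As $pb\le1$, each succeeds with probability at least $1-\exp(-pb/2)\ge pb/4$. The number of successes is binomial with mean at least $\mu$, and Chebyshev's inequality bounds the probability that it is below $\mu/2$ by $4/\mu\le1/4$. This proves the claim.

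Let $\Pi$ project onto the basis states in which the output $\chi$ is proper for $G$, and let $\Lambda=\sum_{\nu(Z)<\mu/2}\Pi_Z$. Take a state in the range of $\Pi$ and measure $\chi$, which does not affect the distribution of $Z$. The registers of all monochromatic pairs are then in the state $\ket0$, so these pairs are recorded independently with probability $p$. By the claim, $\norm{\Pi\Lambda}=\norm{\Lambda\Pi}\le1/2$. The final state $\Psi$ thus satisfies
\[
\sqrt{2/3}\le\norm{\Pi\Psi}\le\norm{\Pi\Lambda\Psi}+\norm{(1-\Lambda)\Psi}\le\tfrac12+\norm{(1-\Lambda)\Psi}.
\]
It follows that $\norm{(1-\Lambda)\Psi}^2\ge1/10$, and the progress is at least $\mu/20\ge2^{-13}pm^2/q$.
\end{proof}

\subsection{One Query at a Time}

Let $\mathcal O$ be the query operator on the joint space. Both $\mathcal O$ and $\Phi$ preserve the index of the query, so we can treat each index separately. In this subsection, $\Psi$ is the component of the joint state with one fixed index. It still has the form \eqref{eq:joint}, with vectors $\psi_x$ that need not have unit length. We write $\Psi'=\mathcal O\Psi$.

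For both kinds of query, the plan is to approximate $\Phi$ by an operator that commutes with the query. For pair queries this is immediate.

\begin{lemma}\label{lem:pair}
For a pair query, $|\ip{\Psi'}{\Phi\Psi'}-\ip\Psi{\Phi\Psi}|\le2\sqrt p\,\norm\Psi^2$.
\end{lemma}
\begin{proof}
Let $e$ be the queried pair. Adding an edge raises the matching number by $0$ or $1$. So $\Phi=\Phi_0+\Phi_1R_e$, where $\Phi_0$ and $\Phi_1$ act on the other pairs and $\norm{\Phi_1}\le1$. Replace $R_e$ by $\ket+\bra+$ to obtain $\Phi'$. The query depends only on whether $\ell_e=0$, so it commutes with $\Phi'$. Finally, $\norm{\Phi-\Phi'}\le\big\lVert\ket z\bra z-\ket+\bra+\big\rVert=\sqrt p$.
\end{proof}

For slot queries we need the following lemma, which is where the matching number is used. Fix a vertex $v$ and a set $I\subseteq[B]$. Call an operator \emph{$(v,I)$-local} if it is diagonal in the basis $\ket\ell$, and its entry depends only on the edges at $v$ with label in $I$ and on their labels. One example is the operator $X$ that counts these edges. Let $W=(1+X)^{1/2}$.

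\begin{lemma}\label{lem:local}
There is a Hermitian operator $\Phi'$ on the registers of the pairs that commutes with all $(v,I)$-local operators and satisfies, for all vectors $\xi$ and $\eta$ in the joint space,
\[
|\ip\xi{(\Phi-\Phi')\eta}|\le3\sqrt{|I|/B}\;\norm{W\xi}\,\norm{W\eta}.
\]
\end{lemma}
\begin{proof}
If $I$ is empty, take $\Phi'=\Phi$. Assume it is not.

\emph{Reduction to a star.} For a graph $Z'$ on the vertices other than $v$, let $S(Z')$ be the set of pairs at $v$ whose addition to $Z'$ raises the matching number. A matching has at most one edge at $v$. So, if $Z-v=Z'$, then $\nu(Z)=\nu(Z')+1$ when $Z$ meets $S(Z')$, and $\nu(Z)=\nu(Z')$ otherwise. This gives
\[
\Phi=\sum_{Z'}\Pi_{Z'}\otimes\big(\nu(Z')+1-P_{S(Z')}\big),\qquad\text{where}\quad P_S=\prod_{e\in S}(1-R_e),
\]
and $\Pi_{Z'}$ is defined like $\Pi_Z$ on the pairs that avoid $v$.

Let $\delta=\sqrt{(1-p)|I|/B}$. For every set $S$ of pairs at $v$, we will find a projector $P'_S$ on the pairs at $v$ that commutes with the local operators and satisfies
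\begin{equation}\label{eq:star}
|\ip\xi{(P_S-P'_S)\eta}|\le3\delta\,\norm{W\xi}\,\norm{W\eta}.
\end{equation}
We then define $\Phi'$ by substituting $P'_S$ for $P_S$. The projectors $\Pi_{Z'}$ are pairwise orthogonal and commute with $W$. So the lemma follows by applying \eqref{eq:star} to $\Pi_{Z'}\xi$ and $\Pi_{Z'}\eta$, and summing over $Z'$ with Cauchy--Schwarz.

\emph{The projector $P'_S$.} If $\delta^2>1/2$, then $P'_S=0$ satisfies \eqref{eq:star}. Assume $\delta^2\le1/2$. Write
\[
\ket z=\sqrt{1-\delta^2}\,\ket{z'}+\delta\ket w,\qquad\text{where}\quad\ket w=|I|^{-1/2}\sum_{i\in I}\ket i ,
\]
and $\ket{z'}$ is a unit vector supported outside $I$. Let $R'_e$ and $K_e$ be the projectors onto $\ket{z'}$ and $\ket w$ in the register of $e$. Set $P'_S=\prod_{e\in S}(1-R'_e)$. The local operators are generated by the projectors $\ket i\bra i$ with $i\in I$, on the pairs at $v$. Each $R'_e$ commutes with all of these, and hence so does $P'_S$. Note also that $P'_S$ commutes with each $K_e$, and that $\sum_{e\in S}K_e\preceq X$.

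\emph{Proof of \eqref{eq:star}.} Abbreviate $P=P_S$ and $P'=P'_S$. We write $\bra z_e$ for $\bra z$ applied to the register of $e$, and likewise for other vectors. For $e\in S$ we have $\bra{z'}_eP'=0$, and so $\bra z_eP'=\delta\bra w_eP'$. Since $1-P\preceq\sum_{e\in S}R_e$,
\begin{equation}\label{eq:one}
\norm{(1-P)P'\xi}^2\le\sum_{e\in S}\norm{R_eP'\xi}^2=\delta^2\sum_{e\in S}\norm{K_eP'\xi}^2\le\delta^2\sum_{e\in S}\norm{K_e\xi}^2\le\delta^2\norm{W\xi}^2 .
\end{equation}
In the same way, $\bra z_eP=0$ gives $\sqrt{1-\delta^2}\,\bra{z'}_eP=-\delta\bra w_eP$. Moreover,
\[
\bra w_eP=\big(\bra w_e-\delta\bra z_e\big)P_{S\setminus\{e\}} .
\]
The projectors $R_eP_{S\setminus\{e\}}$, for $e\in S$, are pairwise orthogonal. Therefore
\begin{align}
\norm{(1-P')P\eta}^2&\le\sum_{e\in S}\norm{R'_eP\eta}^2\le2\delta^2\sum_{e\in S}\norm{\bra w_eP\eta}^2\notag\\
&\le4\delta^2\sum_{e\in S}\Big(\norm{K_e\eta}^2+\delta^2\norm{R_eP_{S\setminus\{e\}}\eta}^2\Big)\le4\delta^2\norm{W\eta}^2 .\label{eq:two}
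\end{align}
Now $P-P'=(1-P')P-P'(1-P)$. By \eqref{eq:one} and \eqref{eq:two},
\[
|\ip\xi{(P-P')\eta}|\le2\delta\norm\xi\,\norm{W\eta}+\delta\norm{W\xi}\,\norm\eta ,
\]
which implies \eqref{eq:star} because $W\succeq1$.
\end{proof}

A slot query is not local for any short window, since the occupant may come from far away. We therefore split it according to the distance the occupant has traveled.

\begin{lemma}\label{lem:slotquery}
For a slot query, $|\ip{\Psi'}{\Phi\Psi'}-\ip\Psi{\Phi\Psi}|=O(1/\sqrt\Delta)\cdot\norm\Psi^2$.
\end{lemma}
\begin{proof}
Let $(v,j)$ be the queried slot. Identify the event $A_t$ with the corresponding diagonal projector, and let $M_t=(\mathcal O-1)A_t$. This operator is Hermitian. A query to an empty slot acts as the identity, so $\mathcal O=1+\sum_{t=1}^\Delta M_t$.

For each value of $\sigma$, apply Lemma~\ref{lem:local} to $v$ and $I_t$. Let $\Phi'_t$ and $W_t=(1+X_t)^{1/2}$ be the resulting operators, controlled on the register of $\sigma$, and let $E_t=\Phi-\Phi'_t$. Summing over $\sigma$ with Cauchy--Schwarz gives
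\begin{equation}\label{eq:Et}
|\ip\xi{E_t\eta}|\le3\sqrt{t/B}\;\norm{W_t\xi}\,\norm{W_t\eta}.
\end{equation}
By Lemma~\ref{lem:window}(a), for fixed $\sigma$ the operator $M_t$ is a sum of $(v,I_t)$-local operators tensored with operators on the answer register. So $M_t$ commutes with $\Phi'_t$, and
\begin{equation}\label{eq:change}
\ip{\Psi'}{\Phi\Psi'}-\ip\Psi{\Phi\Psi}=\ip{\Psi'}{(\Phi\mathcal O-\mathcal O\Phi)\Psi}
=\sum_{t=1}^\Delta\Big(\ip{\Psi'}{E_tM_t\Psi}-\ip{M_t\Psi'}{E_t\Psi}\Big).
\end{equation}

Next we use that the state of the algorithm depends on $(\ell,\sigma)$ only through $x$. By \eqref{eq:joint} and Lemma~\ref{lem:window}(b),
\begin{align*}
\norm{W_t\Psi}^2&=\sum_x\Pr[x]\,\norm{\psi_x}^2\;\E[1+X_t\mid x]\le3t\,\norm\Psi^2,\\
\norm{W_tM_t\Psi}^2&\le4\sum_x\Pr[x]\,\norm{\psi_x}^2\;\E[(1+X_t)\mathbf 1_{A_t}\mid x]\le32\cdot2^{-t}\,\norm\Psi^2 .
\end{align*}
The same bounds hold for $\Psi'$, which also has the form \eqref{eq:joint} and has the same norm. By \eqref{eq:Et}, the absolute value of \eqref{eq:change} is at most
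\[
\sum_{t\ge1}6\sqrt{t/B}\cdot\sqrt{3t}\cdot\sqrt{32\cdot2^{-t}}\;\norm\Psi^2=O(1/\sqrt B)\cdot\norm\Psi^2 .
\]
Since $B\ge31\Delta/32$, the lemma follows.
\end{proof}

\subsection{Adding It All Up}

\begin{proof}[Proof of Proposition~\ref{prop:slot}]
The algorithm succeeds with probability at least $2/3$ on every input, and hence on the distribution of Algorithm~\ref{alg:dist}. By Lemmas~\ref{lem:start} and~\ref{lem:end}, its progress grows by at least $2^{-14}pm^2/q=\Omega(m\Delta/q)$.

At each query, the squared norms of the components with a fixed index sum to one, and the null query changes nothing. Since $p\le\Delta/m$, Lemmas~\ref{lem:pair} and~\ref{lem:slotquery} show that the progress changes by $O(\lambda)$. Hence $T=\Omega(m\Delta/(q\lambda))$.
\end{proof}

\begin{remark}
The hard graphs for Theorem~\ref{thm:main} are regular, apart from at most three known isolated vertices. The lower bound therefore holds even if all degrees are given for free.
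\end{remark}

\section{Open Problems}

Our lower bound relies on the order of each list being hidden. If the lists are sorted, then binary search recovers the position of an edge, and positions become cheap to forget.

\begin{problem}
What is the quantum query complexity of $(\Delta+1)$-coloring when the adjacency lists are sorted?
\end{problem}

Theorem~\ref{thm:general} leaves out two ranges of parameters. Some restriction is needed when $q$ is close to $n$, as no queries are required for $q=n$. The condition $q\le2^\Delta$, on the other hand, is used only in Lemma~\ref{lem:start}.

\begin{problem}
Do the lower bounds of Theorem~\ref{thm:general} hold for $2^\Delta<q\le n/C$?
\end{problem}

Finally, Lemma~\ref{lem:ub2} improves on Lemma~\ref{lem:ub1} by a factor of $\sqrt{q/\Delta}$, but Proposition~\ref{prop:state} does not bound the work done between queries.

\begin{problem}
Can a $q$-coloring be found with $\widetilde O(n\Delta^{3/2}/q)$ neighbor queries in time $\widetilde O(n+n\Delta^{3/2}/q)$?
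\end{problem}

\end{document}
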